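\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{kor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Zn}{\mathbb{Z}}
\newcommand{\Rn}{\mathbb{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\Sc}[2]{\langle #1,#2\rangle}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}
\title{Non-Schurian indecomposables via filtered stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a module over a finite-dimensional algebra is indecomposable if and only if it is stable with respect to some filtration. This extends King's stability, which only Schurian modules can have, to all indecomposables. We also show that families of indecomposables have indecomposable limits and that Borel's fixed point theorem holds for indecomposables. As an application, the existence part of Ringel's conjecture on tree modules is reduced to those roots of trees whose indecomposables are unstable for every weight.
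\end{abstract}

\maketitle

\section{Introduction}
\noindent Geometric methods for constructing indecomposable quiver representations work best for Schur roots, and three facts are responsible for this. A general representation is stable \cite{sch,king}. Families of semistable representations have semistable limits. Consequently, torus actions have fixed points, and these lead to explicit representations. For non-Schurian roots, already the first fact fails.

Franzen and Weist \cite{fw} approach this case for quivers with three vertices. They attach a projective variety $I^\alpha$ to a non-Schurian root $\alpha$, conjecture that it contains a Schurian representation, and ask what stability can contribute. In subsection \ref{exs} we give a real root for which this conjecture fails. Its indecomposable is not even semistable for any non-zero weight, so King's theory cannot reach all roots.

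Our aim is to show that the three facts nevertheless have counterparts for \emph{all} indecomposables, over every finite-dimensional algebra. Let $F$ be a decreasing real filtration of the vector space underlying a module $M$, and let $\mu_F(U)$ be the mean of the weights of the filtration induced on a subspace $U$. We call $M$ \emph{$F$-stable} if
$$\mu_F(U)>\mu_F(M)\quad\text{for all submodules } 0\neq U\neq M.$$
If $M$ is a quiver representation and $F$ puts the space $M_i$ in weight $\theta_i$, this is King's notion. For a finer filtration, a submodule in special position gains slope. This sign is opposite to the one used for parabolic bundles, and it leaves room for nilpotent endomorphisms.

We call a root of an acyclic quiver \emph{totally unstable} if no indecomposable of this dimension is semistable for a weight which is non-zero on its support. Ringel \cite{rin02} conjectured that every root is the dimension vector of an indecomposable tree module. Our results are collected in the following theorem.

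\begin{thm}\label{main}
Let $A$ be a finite-dimensional algebra over an algebraically closed field $k$ and let $Q$ be an acyclic quiver.
\begin{enumerate}
\item A non-zero $A$-module $M$ is indecomposable if and only if it is $F$-stable for some filtration $F$. In this case there is a canonical such filtration, and its steps are submodules which are invariant under $\End(M)$.
\item Every indecomposable module over $A\otimes k(\!(t)\!)$ contains a lattice whose reduction modulo $t$ is indecomposable.
\item Let a connected solvable group $H$ act on $A$. Every closed set of modules which is stable under $H$ and under base change, and which contains an indecomposable, contains an indecomposable isomorphic to all its twists by $H$. In particular, if $A$ is $\Zn^r$-graded, every dimension vector of an indecomposable is the dimension vector of a gradable indecomposable.
\item If the indecomposable points of a Borel-stable coordinate subspace of $R_\alpha(Q)$ form a non-empty open subset, one of them is a tree module.
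\item If every totally unstable root of every tree carries an indecomposable tree module, then so does every root of every acyclic quiver.
\end{enumerate}
\end{thm}

The first assertion is Theorem \ref{stable}. We show that if no filtration works, then a convexity argument produces an isomorphism between a power of $M$ and a direct sum of proper submodules. The canonical filtration is found by minimizing a norm, as in Kempf's theory \cite{kempf}. The closest earlier result known to us is due to Ramos-Cuevas \cite{rc}: a convex subcomplex of a spherical building of type $A_n$ is a subbuilding or has radius at most $\pi/2$. For the complex of submodules of a non-semisimple module, this yields the weak inequality. The strict inequality, which singles out the indecomposables, appears to be new. A different canonical filtration of a module is constructed in \cite{hkkp}.

The second assertion is Theorem \ref{limit}. For irreducible representations of finite groups it goes back to Thompson \cite{tho}. Ophir and Weiss \cite{ow} identify the lattices with indecomposable reduction as the extremal vertices of the complex of invariant lattices. For a reducible module this complex is unbounded, and we find an extremal vertex by combining Langton's modifications \cite{lan} with a minimality argument. The third assertion follows from the second, see Theorem \ref{borel} and Corollary \ref{graded}. For path algebras, its last sentence is a consequence of \cite{fw2} and the positivity of Kac polynomials \cite{hlr}. For graded algebras in general, it is shown in \cite{ao} that non-gradable modules occur in families.

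The last two assertions are Corollary \ref{treecrit} and Theorem \ref{reduction}. Tree modules exist for exceptional roots by \cite{rin98} and for imaginary Schur roots by \cite{wei}. We use Belitskii's algorithm \cite{bel}, in which trees appear as systems of links \cite{xz}, and show that the existence of limits prevents it from producing a parameter. We do \emph{not} prove Ringel's conjecture; the remaining difficulty is described after Theorem \ref{reduction}. We discuss the hypotheses in subsection \ref{special} and give examples in subsection \ref{exs}.

\section{Preliminaries}
\subsection{Quiver representations}
\noindent Throughout, $k$ is algebraically closed of arbitrary characteristic and modules are finite-dimensional. Except in Theorem \ref{limit}, we put $O=k[\![t]\!]$ and $K=k(\!(t)\!)$. A \emph{lattice} in a module over $A\otimes K$ is an $A\otimes O$-submodule $L$ generated over $O$ by a $K$-basis, and $L/tL$ is its \emph{reduction}. Lattices exist because $A\otimes O$ is finite over $O$.

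For a quiver $Q$ and a dimension vector $\alpha$, let $R_\alpha(Q)$ be the space of representations, $G_\alpha=\prod_i\Gl_{\alpha_i}$ the base change group and $|\alpha|=\sum_i\alpha_i$ the height. The Euler form is denoted by $\Sc{\alpha}{\beta}$. Roots are the dimension vectors of indecomposables, and a real root has only one indecomposable \cite{kac}. We call a representation a \emph{forest module} if, for some basis, the graph underlying its coefficient quiver has no cycle. It is a \emph{tree module} if this graph can be chosen to be connected as well. An indecomposable forest module is a tree module.

Let $Q$ be acyclic and $\theta\in\Zn^{Q_0}$. A representation $M$ is $\theta$-semistable if $\theta(\udim M)=0$ and $\theta(\udim U)\geq0$ for all subrepresentations $U$. These representations form an abelian category, closed under extensions, whose simple objects are the stable representations. By \cite{king}, a point of $R_\alpha(Q)$ is semistable if and only if some semi-invariant of weight $\chi_\theta^N$, $N>0$, does not vanish on it, where $\chi_\theta(g)=\prod_i\det(g_i)^{\theta_i}$. We need the following well-known form of Langton's theorem.

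\begin{lem}\label{langton}
Every $K$-point $x$ of the semistable locus of $R_\alpha(Q)$ has a lattice with semistable reduction.
\end{lem}
\begin{proof}
Lattices correspond to elements $g\in G_\alpha(K)$ for which $gx$ is integral. Choose a semi-invariant $f$ of weight $\chi_\theta^N$ with $f(x)\neq 0$. As $f(gx)=\chi_\theta(g)^Nf(x)$ is integral, the valuation of $\chi_\theta(g)$ is bounded below. Take a lattice $L$ minimizing it. Passing from $L$ to the preimage of a subrepresentation $U\subset L/tL$ changes this valuation by $\theta(\udim U)$. Hence $\theta(\udim U)\geq 0$.
\end{proof}

\subsection{Glueing representations}
Let $N=(N_1,\ldots,N_s)$ be representations of an acyclic quiver $Q$, over any field, with $\dim\Hom(N_j,N_l)=\delta_{jl}$. Let $Q(N)$ be the quiver with vertices $1,\ldots,s$ and with $\dim\Ext(N_j,N_l)$ arrows from $j$ to $l$. It depends only on the dimension vectors of the $N_j$. For its arrows $\rho:j\to l$, choose elements
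$$\xi_\rho\in\bigoplus_{a\in Q_1}\Hom\big((N_j)_{s(a)},(N_l)_{t(a)}\big)$$
representing a basis of $\Ext(N_j,N_l)$. For a representation $Y$ of $Q(N)$, let $\Phi_N(Y)=\bigoplus_jN_j\otimes Y_j$, where $a$ acts by $\sum_j(N_j)_a\otimes\mathrm{id}+\sum_\rho(\xi_\rho)_a\otimes Y_\rho$. The following is standard, cf.\ \cite{rin76,wei3}.

\begin{lem}\label{glue}
The functor $\Phi_N$ is an equivalence between the nilpotent representations of $Q(N)$ and the representations of $Q$ which have a filtration with factors among the $N_j$. If all $N_j$ are tree modules, the $\xi_\rho$ can be chosen so that $\Phi_N$ maps tree modules to tree modules.
\end{lem}
\begin{proof}
The functor is exact and induces bijections on $\Hom$ and $\Ext$ between simple objects. Both categories are hereditary, so by the five lemma it does so for all objects. It is then dense by induction on the length of a filtration. For the second claim, choose the $\xi_\rho$ among the matrix units with respect to tree bases. The coefficient quiver of $\Phi_N(Y)$ then arises from that of $Y$ by replacing each vertex with a tree.
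\end{proof}

\subsection{Recollections on filtrations}
Let $M$ be a vector space of dimension $n$. A basis $v_1,\ldots,v_n$ and weights $f\in\Rn^n$ define the filtration $F^c=\langle v_j\mid f_j\geq c\rangle$. We say that the basis \emph{splits} $F$. Any two filtrations are split by a common basis. For a subspace $U$, let $\deg_FU$ be the sum of the weights of the induced filtration, so that $\mu_F(U)=\deg_FU/\dim U$. Let $\PP(U)$ be the set of all $J\subset\{1,\ldots,n\}$ for which the Pl\"ucker coordinate $p_J(U)$ is non-zero, and put $f_J=\sum_{j\in J}f_j$.

\begin{lem}\label{deg}
\begin{enumerate}
\item We have $\deg_FU=\min\{f_J\mid J\in\PP(U)\}$.
\item If one basis splits $F$ and $F'$ with weights $f$ and $f'$, and if $F''$ has weights $f+f'$, then $\deg_{F''}U\geq\deg_FU+\deg_{F'}U$, with equality for $U=M$.
\item We have $\deg_F(U\cap U')+\deg_F(U+U')\geq\deg_FU+\deg_FU'$.
\end{enumerate}
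\end{lem}
\begin{proof}
Choose a basis of $U$ which splits the induced filtration. The components of lowest weight of its vectors are linearly independent. Their wedge product is therefore the lowest component of the wedge product of the basis, and it has weight $\deg_FU$. This gives (1), and (2) follows. For $c_0\ll0$ we have $\deg_FU=c_0\dim U+\int_{c_0}^\infty\dim(U\cap F^c)\,dc$. Now (3) follows from the inclusion $(U\cap F^c)+(U'\cap F^c)\subset(U+U')\cap F^c$.
\end{proof}

\subsection{A reminder on matrix spaces}
The next theorem is a consequence of the Hilbert--Mumford criterion and of the description of semi-invariants of tuples of matrices by determinants.

\begin{thm}[\cite{dm,iqs}]\label{ncrank}
Let $E$ and $E'$ be $k$-vector spaces of the same dimension and let $\mathcal B\subset\Hom_k(E,E')$ be a subspace. Assume that $\dim\mathcal BZ\geq\dim Z$ for all subspaces $Z\subset E$. Then, for some $N\geq1$, the space $\mathcal B\otimes M_N(k)\subset\Hom_k(E^N,E'^N)$ contains an isomorphism.
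\end{thm}

\section{Indecomposables of arbitrary dimension}
\subsection{Stability}
\noindent Let $M$ be an $A$-module of dimension $n\geq1$. We first stabilize finitely many submodules.

\begin{pro}\label{finite}
If $M$ is indecomposable and $U_1,\ldots,U_m$ are proper non-zero submodules, there is a filtration $F$ with $\deg_FM=0$ and $\deg_FU_j>0$ for all $j$.
\end{pro}
\begin{proof}
Let $C$ be the set of all $y\in\Rn^m$ for which there is a filtration $F$ with $\deg_FM=0$ and $y_j\leq\deg_FU_j$ for all $j$. By Lemma \ref{deg}(2), it is a convex cone. By Lemma \ref{deg}(1), the filtrations split by a fixed basis contribute a rational polyhedral cone which depends only on $(\PP(U_1),\ldots,\PP(U_m))$. There are finitely many such tuples, so $C$ is rational polyhedral. It contains $\Rn^m_{\leq0}$.

Suppose that $(1,\ldots,1)\notin C$. By Farkas' lemma there are integers $c_j\geq0$, not all zero, with $\sum_jc_j\deg_FU_j\leq0$ whenever $\deg_FM=0$. Put $r=\sum_jc_j\dim U_j>0$. For a subspace $W\subset M$, consider the filtration with weight $n-\dim W$ on $W$ and weight $-\dim W$ on a complement. It has $\deg_FU=n\dim(U\cap W)-\dim W\dim U$, whence
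\begin{equation}\label{balanced}
n\sum_jc_j\dim(U_j\cap W)\leq r\dim W.
\end{equation}

The modules $E=\bigoplus_jU_j^{nc_j}$ and $E'=M^r$ both have dimension $nr$. Let $\mathcal B$ be the space of those maps $E\to E'$ whose components are scalar multiples of the inclusions $U_j\to M$. Given a subspace $Z\subset E$, let $W\subset M$ be spanned by all components of all elements of $Z$. Then $\mathcal BZ=W^r$ and $Z\subset\bigoplus_j(U_j\cap W)^{nc_j}$. Thus (\ref{balanced}) gives $\dim\mathcal BZ\geq\dim Z$. Since $\mathcal B$ consists of module homomorphisms, Theorem \ref{ncrank} yields an isomorphism of modules
$$\bigoplus_jU_j^{Nnc_j}\cong M^{Nr}.$$
By the Krull--Schmidt theorem, every $U_j$ with $c_j>0$ is a direct sum of copies of $M$. This is impossible as $0<\dim U_j<n$.
\end{proof}

We call a filtration \emph{admissible} if $\deg_FM=0$ and $\deg_FU\geq1$ for all proper non-zero submodules $U$. We put $\|F\|^2=\sum_jf_j^2$.

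\begin{thm}\label{stable}
The module $M$ is indecomposable if and only if it is $F$-stable for some filtration $F$. In this case there is a unique admissible filtration of minimal norm. Its weights are rational and lie in a finite set depending only on $n$. Its steps are submodules which are invariant under $\End(M)$.
\end{thm}
\begin{proof}
If $M=U\oplus U'$ with non-zero summands, Lemma \ref{deg}(3) gives $\deg_FU+\deg_FU'\leq\deg_FM$. So one summand has slope at most $\mu_F(M)$.

Let $M$ be indecomposable. Call a set $\PP$ of subsets of $\{1,\ldots,n\}$ \emph{positive} if there is $f\in\Rn^n$ with $\sum_jf_j=0$ and $f_J>0$ for all $J\in\PP$. Let $\mathcal X$ be the space of pairs consisting of a positive set $\PP$ and an ordered basis of $M$. It is a finite disjoint union of copies of $\Gl_n$, hence noetherian. For a proper non-zero submodule $U$, the condition $\PP(U)\subset\PP$ defines a closed subset $\mathcal X_U$. By Proposition \ref{finite} and Lemma \ref{deg}(1), every finite intersection of these subsets is non-empty. Therefore they have a common point. This gives a filtration for which $M$ is stable, and after rescaling it is admissible.

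For a fixed basis, the weights of admissible filtrations form a rational polyhedron which depends only on $\bigcup_U\PP(U)$. As there are only finitely many possibilities for this union, the minimal norm is attained, and the assertion on the weights follows. Suppose that two different filtrations attain it. Split them by a common basis and average their weights. By Lemma \ref{deg}(2) the result is admissible, and it has smaller norm, a contradiction.

By uniqueness, the minimal filtration is fixed by every linear automorphism of $M$ which permutes the submodules. The units of $A$ and of $\End(M)$ act in this way, and both algebras are spanned by their units.
\end{proof}

\begin{rem}
Let $F$ be admissible and let $U$ be a proper non-zero submodule of minimal degree. Then $U$ and $M/U$ are indecomposable. Indeed, by Lemma \ref{deg}(3), a decomposition of either would give two proper non-zero submodules whose degrees add up to at most $\deg_FU$. This recovers the fact, usually derived from the Gabriel--Roiter measure \cite{rin05}, that a non-simple indecomposable is an extension of two indecomposables.
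\end{rem}

\subsection{Limits}
In the next theorem, $O$ is any complete discrete valuation ring with uniformizer $t$ and fraction field $K$, and $\Lambda$ is any $O$-algebra. We call a class $\CC$ of $\Lambda/t\Lambda$-modules \emph{saturated} if, together with $X\oplus Y$, it contains every extension of $X$ by $Y$. The class of all modules is saturated, and this case gives part (2) of Theorem \ref{main}.

\begin{thm}\label{limit}
Let $M$ be an indecomposable $\Lambda\otimes K$-module which has a lattice with reduction in a saturated class $\CC$. Among all such lattices, let $L$ minimize $\dim\End(L/tL)$. Then $L/tL$ is indecomposable.
\end{thm}
\begin{proof}
We use that a non-split extension $0\to Y\to E\to X\to0$ satisfies $\dim\End(E)<\dim\End(X\oplus Y)$. This follows from the left exactness of $\Hom$, because $\mathrm{id}_X$ does not lift to $E$.

Suppose that $L/tL=X\oplus Y$ with non-zero summands. Put $L_0=L$ and let $L_1$ be the preimage of $X$. There is an exact sequence
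$$0\to tL_0/tL_1\to L_1/tL_1\to L_1/tL_0\to0$$
whose outer terms are isomorphic to $Y$ and $X$. Its middle term lies in $\CC$, so it splits by minimality. Let $L_2\subset L_1$ be the preimage of a complement of $tL_0/tL_1$. Since $L_1/tL_1\cong X\oplus Y$, we can repeat the argument. We obtain lattices $L_0\supset L_1\supset L_2\supset\cdots$ with $tL_j\subset L_{j+1}$ and
$$L_j/tL_j=(tL_{j-1}/tL_j)\oplus(L_{j+1}/tL_j)\qquad(j\geq1).$$
In particular, multiplication by $t$ induces isomorphisms $L_{j-1}/L_j\to L_j/L_{j+1}$, and by induction $L_j=L_{j+1}+t^jL$.

Let $P=\bigcap_jL_j$. For $x_1\in L_1$, choose successively $x_{j+1}\in L_{j+1}$ with $x_{j+1}\equiv x_j$ modulo $t^jL$. This sequence converges to an element of $P$ which is congruent to $x_1$ modulo $tL$. Hence the image of $P$ in $L/tL$ is $X$. If $x\in L$ and $tx\in P$, the injectivity of the maps $L_{j-1}/L_j\to L_j/L_{j+1}$ shows inductively that $x\in L_j$ for all $j$. Thus $P/tP\to X$ is an isomorphism.

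Exchanging $X$ and $Y$, we find a submodule $P'\subset L$ which lifts $Y$ in the same way. The map $P\oplus P'\to L$ is bijective modulo $t$, hence bijective. This contradicts the indecomposability of $M$.
\end{proof}

\subsection{Fixed points}
Let $\mathrm{mod}_A(n)$ be the variety of $A$-module structures on $k^n$. If a linear algebraic group $H$ acts algebraically on $A$ by algebra automorphisms, then $\Gamma=H\times\Gl_n$ acts on this variety by twisting and base change.

\begin{thm}\label{borel}
Let $H$ be connected and solvable and let $Z\subset\mathrm{mod}_A(n)$ be closed and $\Gamma$-stable. If $Z$ contains an indecomposable, it contains one which is isomorphic to all its twists by $H$.
\end{thm}
\begin{proof}
Choose an indecomposable point $x\in Z$ for which $\dim\Gamma x$ is minimal, and let $M$ be the corresponding module. Let $H_x\subset H$ be the image of the reduced stabilizer $\Gamma_x$. We have to show that $H_x=H$.

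Otherwise $H/H_x$ is not complete, by Borel's fixed point theorem. Choose a curve through a boundary point of a completion, lift it to $H$ and normalize. This gives $h\in H(K)$ whose image in $(H/H_x)(K)$ does not extend to an $O$-point. The twist of $M\otimes K$ by $h$ has the local endomorphism ring $\End(M)\otimes K$. By Theorem \ref{limit}, there is $g\in\Gl_n(K)$ such that $(h,g)x$ is an $O$-point whose special point $x_0$ is indecomposable.

We have $x_0\in\overline{\Gamma x}\subset Z$, so $x_0\in\Gamma x$ by minimality. The $O$-point thus factors through the orbit $\Gamma x$. The morphism $\Gamma/\Gamma_x\to\Gamma x$ is bijective and equivariant, hence finite. Therefore the class of $(h,g)$ extends to an $O$-point of $\Gamma/\Gamma_x$. Its image in $H/H_x$ extends the class of $h$, a contradiction.
\end{proof}

\begin{kor}\label{graded}
If $A$ is $\Zn^r$-graded, every dimension vector of an indecomposable is the dimension vector of a gradable indecomposable.
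\end{kor}
\begin{proof}
The grading defines an action of a torus $H$. Apply Theorem \ref{borel} to the closure of the $\Gamma$-orbit of an indecomposable, on which the dimension vector is constant. We obtain an indecomposable $M$ whose stabilizer maps onto $H$. A maximal torus $T$ of the stabilizer maps onto $H$ as well. It grades $M$ by $X^*(T)\supset\Zn^r$, compatibly with the grading of $A$. The cosets of $\Zn^r$ give direct summands, so only one of them occurs.
\end{proof}

For any quiver $Q$, let $\hat Q$ be the quiver with vertices $Q_0\times\Zn^{Q_1}$ and arrows $(s(a),\chi)\to(t(a),\chi+e_a)$. Its representations are the $\Zn^{Q_1}$-graded representations of $Q$. Forgetting the grading preserves coefficient quivers and indecomposability \cite[Lemma 3.5]{gab}, and it gives nilpotent representations.

\begin{kor}\label{cover}
Let $\alpha$ be the dimension vector of a nilpotent indecomposable of a quiver $Q$. Then there is a root $\beta$ of a tree with $|\beta|=|\alpha|$ such that every indecomposable tree module of dimension $\beta$ yields a nilpotent indecomposable tree module of dimension $\alpha$.
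\end{kor}
\begin{proof}
We may assume that $\alpha$ is sincere. Apply Corollary \ref{graded} to the quotient of $kQ$ by a large power of the arrow ideal. This gives an indecomposable of $\hat Q$ lying over $\alpha$. Let $Q'$ be the full subquiver on its support. If $Q'$ has as many vertices as $Q$, it embeds into $Q$. It is then a tree, because no cycle of $Q$ lifts to a cycle of $\hat Q$. Otherwise it has more vertices and we repeat the argument. The number of vertices is bounded by $|\alpha|$.
\end{proof}

\subsection{Tree modules}
Let $Q$ be acyclic and let $B\subset G_\alpha$ be the subgroup of upper triangular matrices. We fix a $B$-stable subspace $V\subset R_\alpha(Q)$ which is spanned by matrix units.

\begin{defi}
A $G_\alpha$-stable subset $\Omega\subset R_\alpha(Q)$ is \emph{complete along $V$} if $V\cap\Omega$ is non-empty and open in $V$, and every $K$-point of $V\cap\Omega$ has a lattice with reduction in $\Omega$.
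\end{defi}

\begin{pro}\label{forest}
If $\Omega$ is complete along $V$, then $V\cap\Omega$ contains a forest module.
\end{pro}
\begin{proof}
Number the matrix units $e_1,\ldots,e_m$ spanning $V$ so that the column index minus the row index weakly increases. Then $V_j=\langle e_{j+1},\ldots,e_m\rangle$ is stable under left and right multiplication by upper triangular matrices. The group $B$ acts on $V_{j-1}/V_j$ by a character $\chi_j$. We view $e_j$ as an edge between two basis vectors, and $\chi_j$ is the quotient of the two corresponding diagonal entries.

For $y_j\in\langle e_1,\ldots,e_j\rangle$, let $B_j$ be the stabilizer of its class in $V/V_j$, and let $\Sigma_j=B(y_j+V_j)$. The stabilizer is defined by the linear condition $by_j-y_jb\in V_j$, so it is smooth and connected. Hence $\Sigma_j\cong B\times^{B_j}(y_j+V_j)$. Starting with $y_0=0$, we construct $y_j$ such that:
\begin{enumerate}
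\item[(a)] the edges occurring in $y_j$ form a forest, and their characters are trivial on $B_j$;
\item[(b)] $\Sigma_j\cap\Omega$ is non-empty and closed in $V\cap\Omega$.
\end{enumerate}
Then $y_m$ is the required point. For the induction step, consider the action of $B_j$ on the affine line $\ell=(y_j+V_j)/V_{j+1}$. Let $c$ be the coordinate of $e_{j+1}$ on it. The linear part of the action is $\chi_{j+1}$.

If the action is transitive, put $y_{j+1}=y_j$. Then $\Sigma_{j+1}=\Sigma_j$ and $B_{j+1}\subset B_j$. From now on assume that it is not transitive. As $B_j$ is connected, its image then contains no non-trivial translation.

Suppose that $e_{j+1}$ joins two components of the forest. Rescaling one of them shows that $B_j$ acts on $\ell$ by all dilations with centre $c=0$. Thus $\Sigma_j$ is the disjoint union of the closed subset $B(y_j+V_{j+1})$ and of $B(y_j+e_{j+1}+V_{j+1})$. If the first one meets $\Omega$, put $y_{j+1}=y_j$. Otherwise put $y_{j+1}=y_j+e_{j+1}$. In the latter case $\chi_{j+1}$ is trivial on $B_{j+1}$ and $\Sigma_{j+1}\cap\Omega=\Sigma_j\cap\Omega$. In both cases (a) and (b) hold.

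It remains to exclude that $e_{j+1}$ closes a cycle. In this case $\chi_{j+1}$ is trivial on $B_j$ by (a), so $B_j$ acts trivially on $\ell$. Therefore $c$ extends to a $B$-invariant regular function on $\Sigma_j$. Choose $z\in(y_j+V_j)\cap\Omega$ and put $x=z+t^{-1}e_{j+1}$. By openness, $x$ is a $K$-point of $V\cap\Omega$. Hence there is $g\in G_\alpha(K)$ such that $gx$ is integral with special point in $\Omega$. Since $G_\alpha(K)=G_\alpha(O)B(K)$, we may take $g\in B(K)$. Then $gx$ is an $O$-point of $V\cap\Omega$ whose generic point lies in $\Sigma_j$. By (b) it is an $O$-point of $\Sigma_j$. But $c(gx)=c(x)$ has a pole, a contradiction.
\end{proof}

\begin{kor}\label{treecrit}
\begin{enumerate}
\item If the indecomposable points of $V$ form a non-empty open subset, one of them is a tree module.
\item If there is a $\theta$-semistable representation of dimension $\alpha$, there is a $\theta$-semistable forest module of this dimension.
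\end{enumerate}
\end{kor}
\begin{proof}
For (1), let $\Omega$ be the set of indecomposable points. The decomposable points are the image of finitely many morphisms defined over $k$, so every $K$-point of the open set $V\cap\Omega$ is indecomposable. Thus $\Omega$ is complete along $V$ by Theorem \ref{limit}. For (2), take $V=R_\alpha(Q)$ and use Lemma \ref{langton}.
\end{proof}

\begin{rem}\label{maxend}
The hypothesis of (1) holds if the general point of $V$ is indecomposable and no indecomposable in $V$ has an endomorphism ring of larger dimension. Indeed, all indecomposables then lie in the open set where $\dim\End$ is minimal. There the endomorphism rings form a vector bundle. Having only one eigenvalue is a closed condition on its total space and holds on a dense subset, so it holds everywhere.
\end{rem}

\begin{thm}\label{reduction}
Assume that every totally unstable root of height at most $h$ of every tree carries an indecomposable tree module. Then, for every quiver, every dimension vector of height at most $h$ of a nilpotent indecomposable carries a nilpotent indecomposable tree module.
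\end{thm}
\begin{proof}
We use induction on the height. By Corollary \ref{cover} and the assumption, it suffices to treat a root $\alpha$ of a tree $Q$ which has a $\theta$-semistable indecomposable, where $\theta$ is non-zero on the support of $\alpha$. Choose such an indecomposable $M$ with the maximal number of stable composition factors. Let $N_1,\ldots,N_s$ be the distinct factors and $d_1,\ldots,d_s$ their multiplicities. By Lemma \ref{glue}, we have $M\cong\Phi_N(Y)$ for a nilpotent indecomposable $Y$.

By Corollary \ref{treecrit}(2), there are semistable forest modules $T_j$ with $\udim T_j=\udim N_j$. Regard $T_j$ and $N_j$ as points of the same representation space, and let $N_j'$ be the $K$-point $T_j+t(N_j-T_j)$. Specializing to $t=1$, semi-continuity gives $\dim_K\Hom(N'_j,N'_l)=\delta_{jl}$. So $Q(N')=Q(N)$, and $\Phi_{N'}(Y\otimes K)$ is indecomposable. We choose the $\xi_\rho$ with entries in $O$. The formula defining $\Phi_{N'}$ then provides a lattice. As $Y$ is nilpotent, its reduction has a filtration in which $T_j$ occurs $d_j$ times.

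Let $\CC$ be the class of semistable representations with the same stable composition factors as $\bigoplus_jT_j^{d_j}$, counted with multiplicity. It is saturated and contains this reduction. By Theorem \ref{limit}, it contains an indecomposable $M'$. The maximality of $M$ now forces every $T_j$ to be stable. In particular, every $T_j$ is a tree module.

Let $T$ be the family of the distinct isomorphism classes among the $T_j$. Then $M'\cong\Phi_T(Y')$ for a nilpotent indecomposable $Y'$ of height $\sum_jd_j$. Not all $T_j$ are one-dimensional, because $\theta$ is non-zero on the support of $\alpha$. Hence $\sum_jd_j<|\alpha|$. By induction there is a nilpotent indecomposable tree module of dimension $\udim Y'$, and Lemma \ref{glue} turns it into an indecomposable tree module of dimension $\alpha$.
\end{proof}

All representations of an acyclic quiver are nilpotent, so this proves part (5) of Theorem \ref{main}. For a totally unstable root, Theorem \ref{stable} still supplies stability and Theorem \ref{limit} still supplies limits. What is missing for Proposition \ref{forest} is openness, since endomorphism rings can be forced to grow in a limit (Example \ref{jump}). A positive answer to the following question would give a tree module for every root.

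\begin{que}
Given a totally unstable root of a tree, is there a subspace $V$ as above and a set of indecomposables which is complete along $V$?
\end{que}

\section{Special cases and examples}
\subsection{Special cases}\label{special}
Theorem \ref{limit} applies to every $O$-algebra $\Lambda$ which is finite as an $O$-module, also in mixed characteristic. Thus every dimension of an indecomposable over the generic fibre is the dimension of an indecomposable over the special fibre.

For the Kronecker quiver with $m$ arrows, Theorem \ref{borel} shows that every root has an indecomposable which is invariant under all triangular substitutions of the arrows. Solvability is needed: for $m\geq2$, no indecomposable of dimension $(1,1)$ is invariant under $\Gl_m$. Finite dimension is needed as well, as the translations of $k[x]$ show.

\subsection{Examples}\label{exs}
As in \cite{fw}, let $Q(m_{12},m_{13},m_{23})$ be the quiver with three vertices $q_1,q_2,q_3$ and $m_{ij}$ arrows from $q_j$ to $q_i$.

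\begin{exam}
The indecomposable of dimension $(1,2,1)$ of $Q(1,1,1)$ has a basis consisting of $c$ at $q_1$, of $b,b'$ at $q_2$ and of $a$ at $q_3$, with $a\mapsto c$, $a\mapsto b$ and $b'\mapsto c$. It has the nilpotent endomorphism $b'\mapsto b$, so it is not stable in King's sense. Give $c,b,b',a$ the weights $2,1,-1,-2$. The proper non-zero submodules are
$$\langle b\rangle,\quad\langle c\rangle,\quad\langle b,c\rangle,\quad\langle b'+\lambda b,c\rangle,\quad\langle b,b',c\rangle,\quad\langle a,b,c\rangle.$$
They have degrees $1,2,3,1,2,1$, so this filtration is admissible.
\end{exam}

\begin{exam}\label{jump}
Consider $Q(2,1,2)$ and the dimension vector $(1,3,1)$, with basis $c;\,b_1,b_2,b_3;\,a$. Let the arrows starting at $q_3$ send $a$ to $c$, $b_1$ and $b_2$. Let the two arrows $q_2\to q_1$ be $b_3^*$ and $tb_2^*$. Over $K$ this representation is indecomposable with a two-dimensional endomorphism ring.

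For every lattice, the four paths of length two are divisible by $t$, because their ratios to the arrow $q_3\to q_1$ are $0$ or $t$. In an indecomposable reduction, the image of the incoming maps at $q_2$ therefore equals the kernel of the outgoing maps, and it has dimension one or two. This gives two independent nilpotent endomorphisms. Hence every indecomposable limit has a larger endomorphism ring than the generic point.
\end{exam}

\begin{exam}
We exhibit a totally unstable root of $Q(2,1,2)$. Recall Ringel's construction \cite{rin80}. Let $S$ be exceptional and let $N$ be indecomposable with $\Hom(S,N)=\Hom(N,S)=0$. Then there is an indecomposable $X$ with $\Ext(S,X)=0$ which has a filtration with successive factors $S^a$, $N$, $S^b$, starting from the bottom. Here $a=\dim\Ext(N,S)$ and $b=\dim\Ext(S,N)$.

Let $E$ and $N$ be the exceptional representations of dimensions $(1,0,1)$ and $(1,2,0)$. There are no non-zero maps between them, and $\Sc{N}{E}=-3$, $\Sc{E}{N}=-4$. We obtain an indecomposable $Y$ of dimension $(8,2,7)$ with factors $E^3,N,E^4$. Let $S$ be the simple representation at $q_2$. We have $\Hom(S,Y)=0$, since this holds for $E$ and $N$. We also have $\Hom(Y,S)=0$, since $\Ext(E,Y)=0$ and $\Ext(E,S)\neq0$. Applying the construction again, we get an indecomposable $X$ with factors $S^{12},Y,S^{14}$. Its dimension vector $\alpha=(8,28,7)$ is a real root.

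Suppose that $X$ is $\theta$-semistable. As $S$ is both a subrepresentation and a quotient, we get $\theta_2=0$, and then $Y$ is semistable. The same argument for $E$ gives $\theta_1+\theta_3=0$. Together with $8\theta_1+7\theta_3=0$, this forces $\theta=0$. So $\alpha$ is totally unstable.

This root also disproves the conjecture in \cite[subsection 3.5]{fw}. The vector $\hat\alpha=(8,16,7)=8\cdot(1,2,0)+7\cdot(0,0,1)$ corresponds to a Schur root of the Kronecker quiver with five arrows which describes $S^\perp$. A general representation of dimension $\hat\alpha$ has no extensions with $S$ in either direction. So the canonical decomposition is $\alpha=(0,1,0)^{12}\oplus\hat\alpha$. In the notation of \cite{fw} we have
$$n=5,\quad m=2,\quad l=2,\quad r=27,\quad s=56,\quad t=42,\quad nd_3=35,$$
so $\alpha$ is of type one. By \cite[Theorem 1.1]{fw}, a Schurian representation in $I^\alpha$ would be the quotient of an indecomposable of dimension $\alpha$ by $S^{12}$. That indecomposable is $X$, and $\dim\Hom(S,X)=12$, so the quotient is uniquely determined. Since $\Ext(S,X/S^{12})=0$, every endomorphism of $Y$ extends to $X/S^{12}$. But $Y$ has the non-zero nilpotent endomorphism $Y\to E\to Y$. Hence $I^\alpha$ contains no Schurian representation.
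\end{exam}

\begin{thebibliography}{99}
\bibitem{ao} C.~Amiot, S.~Oppermann, The image of the derived category in the cluster category, arXiv:1010.1129.
\bibitem{bel} G.~Belitskii, Normal forms in matrix spaces, Integral Equations Operator Theory 38 (2000).
\bibitem{dm} H.~Derksen, V.~Makam, Polynomial degree bounds for matrix semi-invariants, Adv. Math. 310 (2017).
\bibitem{fw} H.~Franzen, T.~Weist, Non-Schurian indecomposables via intersection theory, arXiv:1508.04643.
\bibitem{fw2} H.~Franzen, T.~Weist, The value of the Kac polynomial at one, arXiv:1608.03419.
\bibitem{gab} P.~Gabriel, The universal cover of a representation-finite algebra, Lecture Notes in Math. 903 (1981).
\bibitem{hkkp} F.~Haiden, L.~Katzarkov, M.~Kontsevich, P.~Pandit, Semistability, modular lattices, and iterated logarithms, J. Differential Geom. 123 (2023).
\bibitem{hlr} T.~Hausel, E.~Letellier, F.~Rodriguez-Villegas, Positivity for Kac polynomials and DT-invariants of quivers, Ann. of Math. 177 (2013).
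\bibitem{iqs} G.~Ivanyos, Y.~Qiao, K.~V.~Subrahmanyam, Non-commutative Edmonds' problem and matrix semi-invariants, Comput. Complexity 26 (2017).
\bibitem{kac} V.~G.~Kac, Infinite root systems, representations of graphs and invariant theory, Invent. Math. 56 (1980).
\bibitem{kempf} G.~Kempf, Instability in invariant theory, Ann. of Math. 108 (1978).
\bibitem{king} A.~D.~King, Moduli of representations of finite-dimensional algebras, Quart. J. Math. Oxford 45 (1994).
\bibitem{lan} S.~Langton, Valuative criteria for families of vector bundles on algebraic varieties, Ann. of Math. 101 (1975).
\bibitem{ow} A.~Ophir, A.~Weiss, Maximal stable lattices in representations over discretely valued fields, arXiv:2401.10183.
\bibitem{rc} C.~Ramos-Cuevas, Subcomplexes and fixed point sets of isometries of spherical buildings, arXiv:1408.3017.
\bibitem{rin76} C.~M.~Ringel, Representations of $K$-species and bimodules, J. Algebra 41 (1976).
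\bibitem{rin80} C.~M.~Ringel, Reflection functors for hereditary algebras, J. London Math. Soc. 21 (1980).
\bibitem{rin98} C.~M.~Ringel, Exceptional modules are tree modules, Linear Algebra Appl. 275/276 (1998).
\bibitem{rin02} C.~M.~Ringel, Combinatorial representation theory: history and future, in: Representations of Algebras I (Beijing 2000), Beijing Normal University Press, 2002.
\bibitem{rin05} C.~M.~Ringel, The Gabriel--Roiter measure, Bull. Sci. Math. 129 (2005).
\bibitem{sch} A.~Schofield, General representations of quivers, Proc. London Math. Soc. 65 (1992).
\bibitem{tho} J.~G.~Thompson, Vertices and sources, J. Algebra 6 (1967).
\bibitem{wei} T.~Weist, Tree modules, arXiv:1011.1203.
\bibitem{wei3} T.~Weist, On the recursive construction of indecomposable quiver representations, arXiv:1310.2757.
\bibitem{xz} Y.~Xu, Y.~Zhang, Indecomposability and the number of links, Sci. China Ser. A 44 (2001).
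\end{thebibliography}
\end{document}
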